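# Exact sum rules for the excitonic optical anisotropy of semiconductor quantum wires

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the polarized absorption of quantum wires of arbitrary cross section, treating valence band mixing, confinement and the electron-hole attraction to all orders. We bound the Coulomb correction to the energy-averaged anisotropy, uniformly in the barrier heights, and derive two exact sum rules. The zeroth moment of the anisotropy spectrum vanishes. Its first moment is an integral along the interface of an explicit quadratic form in the band offsets. Neither moment depends on the Coulomb interaction, and we show that this independence does not extend to the second moment. For spherical bands the quadratic form has positive coefficients. The anisotropy of every wire must then change sign, and the valence band offset follows in closed form from the first moment and the conduction band offset.

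## Introduction

Quantum wires (QWRs) absorb light polarized along and across their axis differently, because confinement mixes heavy holes (HH) and light holes (LH) [1,2]. Goldoni, Rossi, Molinari and Fasolino [3] computed this anisotropy for realistic V-shaped and T-shaped wires (V-QWRs and T-QWRs). Following Ref. [4], they used it as a probe of the valence band and fitted the valence band offset to a dip in the anisotropy spectrum.

Their main approximation was to omit the electron-hole attraction, which strongly reshapes the absorption in each polarization [5]. They suggested that it nevertheless preserves the average anisotropy, possibly for general reasons of symmetry, and supported this by comparison with experiment.

Later work compared excitonic spectra with band structure calculations in more detail [6]. Band mixing and the Coulomb interaction have also been combined numerically for particular wires [7–9]. The weak sensitivity of the anisotropy to excitons remains a working assumption in recent eight-band calculations [10]. We know of no general derivation of it, and of no exact relation between excitonic anisotropy and band offsets.

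In this paper we obtain both, for the Hamiltonian of Ref. [3] with the Coulomb term restored. Moments of dichroic spectra have long been used to bypass an unsolved interaction in color centers [11]. Here the moments of each polarized spectrum diverge, and a finite interface term survives in their difference. We extract it by adapting the locality principle of heat kernel asymptotics [12] and the perturbative expansion of Schrödinger heat traces [13] to an interacting pair with a degenerate valence band.

Section I defines the model. Section II bounds the Coulomb correction, Sec. III derives the sum rules, and Sec. IV applies them to V-QWRs and T-QWRs. The appendices contain the longer parts of the proofs.

## I. Modelling excitonic absorption in wires of arbitrary geometry

The wire axis is $z$. The structure is periodic in the $x$-$y$ plane, with a supercell of area $A$. Let $\theta(x,y)$ equal 0 in the wire and 1 in the barrier. In each supercell the interface consists of finitely many smooth arcs meeting without cusps. Its unit normal is $\mathbf n$, and $\oint dl$ denotes integration along it.

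The pair Hamiltonian, with energies measured from the bulk gap of the wire material, is

$$
H=h_e+h_h-\frac{g}{r_{eh}},\qquad h_e=ak_e^2+v_e\theta(\mathbf r_e),\qquad h_h=T(\mathbf k_h)+v_h\theta(\mathbf r_h). \tag{1}
$$

Here $a=\hbar^2/2m_e$, $r_{eh}=|\mathbf r_e-\mathbf r_h|$, and $g\ge0$ is the screened Coulomb constant. The offsets $v_e,v_h\geq0$ are finite, and $v=v_e+v_h$. The $4\times4$ Luttinger matrix $T$ [14] is positive definite, includes warping, and may have any crystallographic orientation. As in Ref. [3], the two materials share the same band parameters. The hydrogenic bound gives $H\ge-\mathrm{Ry}$, where $\mathrm{Ry}=g^2/4a$.

Light creates the electron and the hole at the same point [15]. Absorption is therefore described by the matrix

$$
\rho(E)=\frac{1}{\rm Vol}\langle D|\delta(E-H)|D\rangle,\qquad D=\delta(\mathbf r_e-\mathbf r_h)\,\mathbb 1_{4\times4}, \tag{2}
$$

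where the source $D$ fills a volume Vol that tends to infinity. Up to a constant, the intensity for linear polarization $\boldsymbol\epsilon$ is

$$
I_\epsilon=\tfrac13\left(\operatorname{tr}\rho+\Delta_\epsilon\right),\qquad 
\Delta_\epsilon=\operatorname{tr}(N_\epsilon\,\rho),\qquad N_\epsilon=\tfrac54-(\boldsymbol\epsilon\cdot\mathbf J)^2 . \tag{3}
$$

The traceless matrix $N_\epsilon$ equals $+1$ on LH states and $-1$ on HH states quantized along $\boldsymbol\epsilon$. All of the anisotropy is contained in $\Delta_\epsilon$. For $g=0$, Eq. (3) is the spectrum computed in Ref. [3].

We average over an energy scale $\Lambda$ with a window $w$:

$$
S_\epsilon=\int w(E/\Lambda)\,\Delta_\epsilon(E)\,dE . \tag{4}
$$

We require $w$ to be analytic, and to decay faster than any power, in the closed region within unit distance of the positive real axis. Gaussian broadening at a given photon energy is one example, and $w(x)=e^{-x}$ is another. A superscript 0 denotes the value at $g=0$.

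## II. Coulomb interaction and averaged anisotropy

### A. A uniform bound

Let $p$ be the smallest number such that, for every $\delta>0$, the fraction of the plane within distance $\delta$ of the interface is at most $2p\delta$. It measures the interface length per unit area. Set $\ell=(a/\Lambda)^{1/2}$.

**Result 1.** For $\Lambda\ge2\,\mathrm{Ry}$,

$$
|S_\epsilon|\le C\,\frac{p}{\ell^2}\min\!\left(1,\frac{v^2}{\Lambda^2}\right),\qquad
|S_\epsilon-S^0_\epsilon|\le C\,\frac{p}{\ell^2}\min\!\left(1,\frac{v^2}{\Lambda^2}\right)\sqrt{\frac{\rm Ry}{\Lambda}} . \tag{5}
$$

The constant $C$ depends only on $w$ and on the ratios of the band parameters. It is independent of the cross section and of the barrier heights.

The Coulomb correction is thus small on the scale of the interface contribution itself, and contains no term proportional to the absorbing volume.

### B. Derivation

Choose units with $a=\Lambda=1$. Then $g=2({\rm Ry}/\Lambda)^{1/2}\le\sqrt2$ and $H\ge-\tfrac12$. Let $\zeta$ run counterclockwise along the contour at unit distance from the positive real axis. If $\hat w$ is the primitive of $w$ that vanishes at $+\infty$, Cauchy's formula gives

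$$
S_\epsilon=\frac1{2\pi i}\int \hat w(\zeta)W(\zeta)\,d\zeta,\qquad 
W(\zeta)=\frac{1}{\rm Vol}\operatorname{tr}\!\left[N_\epsilon\langle D|(H-\zeta)^{-2}|D\rangle\right]. \tag{6}
$$

We write $C_\zeta$ for a constant times a fixed power of $|\zeta|$. Such factors are integrable against $\hat w$. Three properties of $W$ are needed.

*(i) $W$ vanishes in a homogeneous crystal, for any $g$.* The matrix $\langle D|(H-\zeta)^{-2}|D\rangle$ then commutes with the cubic group. The $\Gamma_8$ representation is irreducible, so this matrix is a multiple of the identity, and $\operatorname{tr}N_\epsilon=0$.

*(ii) $W$ has no term linear in the offsets, for any $g$.* Such a term is linear in $\theta$ and is unchanged when $\theta$ is translated. We may therefore replace $\theta$ by its average over translations. This average is a constant, so (i) applies.

*(iii) $W$ is an interface quantity.* Appendix A proves that

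$$
|W(\zeta)|\le C_\zeta\,p\ell . \tag{7}
$$

This holds for all $v_e,v_h\ge0$, and also for complex offsets with $|v_e|+|v_h|\le\frac14$. It remains valid when $g$ and the Luttinger parameters are shifted by complex amounts of size at most $\eta=\eta_0|\zeta|^{-2}$, where $\eta_0$ is a small constant. The function $W$ is analytic in these complex parameters.

Cauchy's estimate in $g$ turns Eq. (7) into $|\partial_gW|\le C_\zeta p\ell$. By (i) and (ii), both $W$ and $\partial_gW$ have a double zero when the offsets are scaled to zero. For $v\le\frac14$, the Schwarz lemma therefore improves both bounds by a factor $16v^2$. We integrate $\partial_gW$ from 0 to $g$, insert the bounds in Eq. (6), and restore the unit of density $\ell^{-3}$. This proves Eq. (5).

Cauchy's estimates also control the Taylor remainders. Each further order in the offsets contributes a factor $Cv/\Lambda$, and each further order in $g$ a factor $C({\rm Ry}/\Lambda)^{1/2}$.

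## III. Sum rules and band offsets

### A. Moments of the anisotropy

We now take $w(x)=e^{-x}$ and $\Lambda=1/t$, so that $S_\epsilon(t)=\int e^{-tE}\Delta_\epsilon\,dE$. For $\mathbf k'=\mathbf k+\mathbf q$, define

$$
X_u=e^{-a[(1-u)k^2+uk'^2]},\qquad Y_u(\mathbf k)=e^{-uT(\mathbf k)},
$$

where a factor $\sqrt t$ is absorbed in the wavevectors. The following kernel involves only bulk band parameters and the offsets:

$$
\begin{aligned}
K_\epsilon(\mathbf q)=\int\!\frac{d^3k}{(2\pi)^3}\operatorname{tr}N_\epsilon\Big[\;&v_e^2\int_0^1\!du\,(1-u)X_uY_1(\mathbf k)\\
+\;&v_ev_h\int_0^1\!du\int_0^1\!du'\,X_uY_{1-u'}(\mathbf k)Y_{u'}(\mathbf k')\\
+\;&v_h^2X_0\int_\triangle Y_{u_1}(\mathbf k)Y_{u_2}(\mathbf k')Y_{u_3}(\mathbf k)\Big].
\end{aligned} \tag{8}
$$

Here $\int_\triangle$ is the integral $du_1du_2$ over $u_i\ge0$, $u_1+u_2+u_3=1$.

**Result 2.** For any fixed geometry, offsets and Coulomb constant, as $t\to0$,

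$$
S_\epsilon(t)=-tM_\epsilon+O(t^{3/2}), \tag{9}
$$

where

$$
M_\epsilon=\frac1A\oint Q_\epsilon(\mathbf n)\,dl,\qquad Q_\epsilon(\mathbf n)=-\int_{-\infty}^{\infty}\frac{dq}{2\pi}\,\frac{K_\epsilon(q\mathbf n)}{q^2}. \tag{10}
$$

We define moments in the Abel sense, through the expansion of $S_\epsilon(t)$ at $t=0$. They agree with ordinary integrals whenever those converge absolutely. Equation (9) then reads

$$
\boxed{\ \int\Delta_\epsilon(E)\,dE=0,\qquad \int E\,\Delta_\epsilon(E)\,dE=M_\epsilon\ } \tag{11}
$$

Both moments are independent of $g$. The first moment is exactly quadratic in the offsets, however large they are. Gaussian broadening of width $\sigma_b$ multiplies $S_\epsilon(t)$ by $e^{t^2\sigma_b^2/2}$ and changes neither moment.

A formal use of completeness suggests the first rule, but it subtracts divergent integrals. The same formal argument would give zero for the second rule, which is wrong.

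The Laplace transform of Eq. (9) gives the resonant part of the birefringence at a large detuning $\Omega$ below the gap:

$$
\int\frac{\Delta_\epsilon(E)\,dE}{E+\Omega}=-\frac{M_\epsilon}{\Omega^2}+O(\Omega^{-5/2}). \tag{12}
$$

### B. Derivation

Let $S^{(m,n)}_\epsilon$ be the term of order $m$ in the offsets and order $n$ in $g$. Since $p/\ell^2\propto t^{-1}$, the remainder bounds of Sec. II give

$$
S_\epsilon=S_\epsilon^{(2,0)}+S_\epsilon^{(2,1)}+O(t^2),\qquad S_\epsilon^{(2,1)}=O(t^{3/2}). \tag{13}
$$

Only $S^{(2,0)}_\epsilon$ can therefore contribute at order $t$.

For $g=0$ the pair propagator factorizes, and

$$
S^0_\epsilon=\frac1{\rm Vol}\operatorname{Tr}\left[N_\epsilon e^{-th_e}e^{-th_h}\right].
$$

We expand each exponential in its Dyson series. The three terms of Eq. (8) describe two electron scatterings, one scattering of each particle, and two hole scatterings. With $\theta_{\mathbf G}$ the Fourier coefficients of $\theta$, we obtain

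$$
S_\epsilon^{(2,0)}=t^{1/2}\sum_{\mathbf G}|\theta_{\mathbf G}|^2K_\epsilon(\sqrt t\,\mathbf G). \tag{14}
$$

The kernel is even, and $K_\epsilon(0)=0$ by property (i). It has a representation

$$
K_\epsilon(\mathbf q)=\int d^3r\,\kappa(\mathbf r)\cos(\mathbf q\cdot\mathbf r),\qquad \int d^3r\,(1+r^2)|\kappa(\mathbf r)|<\infty . \tag{15}
$$

To see this, fix the time variables in Eq. (8). Each term is then the Fourier transform of a product of two real-space kernels, one for the factors depending on $\mathbf k$ and one for those depending on $\mathbf k'$. Each is a convolution of rescaled Schwartz functions, so its absolute moments are uniformly bounded. One of the two contains an electron Gaussian of duration at least $\frac12$, and is also uniformly bounded. Equation (15) follows.

Since $\int\kappa\,d^3r=0$, Eq. (14) becomes

$$
S_\epsilon^{(2,0)}=-t^{1/2}\int d^3r\,\kappa(\mathbf r)\,\Gamma(\sqrt t\,\mathbf r),
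$$

where

$$
\begin{aligned}
\Gamma(\mathbf r)&=\sum_{\mathbf G}|\theta_{\mathbf G}|^2(1-\cos\mathbf G\cdot\mathbf r)
=\frac1{2A}\int_A d^2R\,|\theta(\mathbf R+\mathbf r)-\theta(\mathbf R)|^2\\
&=\frac1{2A}\oint|\mathbf n\cdot\mathbf r|\,dl+O(r^2).
\end{aligned} \tag{16}
$$

The last line is the covariogram expansion known from small-angle scattering [16]. To check its remainder, take $\mathbf r$ in the plane and integrate along lines parallel to it. Each interface crossing contributes $r$, unless another crossing lies within distance $r$. For small $r$, this happens only within $O(r)$ of a corner or where $|\mathbf n\cdot\hat{\mathbf r}|=O(r)$. These crossings have total weight $O(r)$ in the measure $|\mathbf n\cdot\hat{\mathbf r}|\,dl$, so the error is $O(r^2)$.

We conclude that $S^{(2,0)}_\epsilon=-tM_\epsilon+O(t^{3/2})$, with $Q_\epsilon(\mathbf n)=\frac12\int\kappa\,|\mathbf n\cdot\mathbf r|\,d^3r$. The identity

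$$
\frac{|x|}2=\int_{-\infty}^\infty\frac{dq}{2\pi}\,\frac{1-\cos qx}{q^2}
$$

converts this into Eq. (10) and completes the proof.

### C. Spherical bands

For $\gamma_2=\gamma_3=\gamma$ [17], the Luttinger matrix is

$$
T(\mathbf k)=k^2(b+cN_{\hat k}),\qquad b=\frac{\hbar^2\gamma_1}{2m_0},\qquad c=\frac{\hbar^2\gamma}{m_0},\qquad 0<c<b .
$$

Now $K_\epsilon(q\mathbf n)$ is a traceless quadratic form in $\boldsymbol\epsilon$ with axial symmetry about $\mathbf n$. It is therefore proportional to the Legendre polynomial $P_2(\boldsymbol\epsilon\cdot\mathbf n)$, and

$$
Q_\epsilon(\mathbf n)=Q\,P_2(\boldsymbol\epsilon\cdot\mathbf n),\qquad Q=Q_{ee}v_e^2+Q_{eh}v_ev_h+Q_{hh}v_h^2 . \tag{17}
$$

Appendix B evaluates the wavevector integrals and shows that **all three coefficients are strictly positive**. For light polarized along the axis and along a transverse direction $\boldsymbol\epsilon_\perp$, Eq. (11) becomes

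$$
\int(I_\parallel-I_\perp)\,dE=0,\qquad 
\int E\,(I_\parallel-I_\perp)\,dE=-\frac{Q}{2A}\oint(\mathbf n\cdot\boldsymbol\epsilon_\perp)^2dl . \tag{18}
$$

Parallel absorption is thus displaced toward lower energy. Summing over the two transverse polarizations replaces the line integral by the perimeter, so all other information on the shape drops out.

### D. Absence of a third sum rule

**Result 3.** Fix a geometry with a nonempty interface, and let $g,v>0$. For spherical bands with sufficiently small $c>0$, there is a constant $C'>0$ such that

$$
S_z(t)-S_z^0(t)\ge C'\,t^{3/2} \tag{19}
$$

for all small $t$.

The proof is in Appendix C. The order of the error in Eq. (9) is therefore optimal, as is the large-$\Lambda$ decay of the second bound in Eq. (5). Equation (19) also shows that the Coulomb change of $\Delta_z=2I_z-I_x-I_y$ has no finite second moment. The invariance proposed in Ref. [3] holds exactly for the zeroth and first moments, and in general fails for the next.

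## IV. Optical anisotropy of V-shaped and T-shaped wires

In this section we use spherical bands and $v>0$. With warping, Eq. (10) replaces Eq. (18).

### A. V-shaped wires

Here $\boldsymbol\epsilon_\perp$ is along [110]. A facet tilted by an angle $\varphi$ from the (001) plane enters Eq. (18) with its length times $\sin^2\varphi$. The sidewalls therefore determine the first moment, and the nearly flat bottom of the crescent contributes little.

By the second rule in Eq. (18), $I_\parallel-I_\perp$ is not identically zero. By the first, it must then take both signs. This holds for every wire with $\oint(\mathbf n\cdot\boldsymbol\epsilon_\perp)^2dl>0$, with or without excitons and Gaussian broadening.

A sign reversal appeared in the spectra calculated in Refs. [3,4], where it was attributed to the effective description of the barriers. The sum rules do not locate the reversal. They do show that no choice of effective offsets, and no treatment of the Coulomb term in Eq. (1), can remove it from the full spectrum.

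### B. T-shaped wires

Here $\boldsymbol\epsilon_\perp$ is along [001]. Only the two walls of the [001]-grown well contribute. If each has length $L_1$ in the supercell, then

$$
\int E\,(I_\parallel-I_\perp)\,dE=-\frac{QL_1}{A}. \tag{20}
$$

This is independent of both well widths and equals the value for the same length of an unperturbed well. The junction, including its bound excitons, redistributes the anisotropy in energy without changing either moment.

### C. Valence band offset and range of validity

Given the interface profile, Eq. (18) determines $Q$ from the first moment. If $v_e$ is known, as assumed in Refs. [3,4], positivity of the coefficients makes the inversion unique:

$$
v_h=\frac{\sqrt{Q_{eh}^2v_e^2+4Q_{hh}\left(Q-Q_{ee}v_e^2\right)}-Q_{eh}v_e}{2Q_{hh}} . \tag{21}
$$

This relation includes excitons exactly. It requires no subband calculation and no assignment of peaks.

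The sum rules saturate when $\Lambda$ is large compared with $v$, Ry and the confinement energy. In a real crystal, $\Lambda$ must also stay within the range of the four-band parabolic model, and the interface must be abrupt on the scale $\ell$. Direct experimental use of Eq. (21) is therefore restricted to shallow wires. For the samples of Ref. [3], where $v\ge235$ meV, the sum rules are exact constraints on the model and on its numerical solution.

Result 1 holds for any barrier height, but requires a resolution no finer than $2\,\mathrm{Ry}$, about 12 meV in GaAs. It does not address individual exciton lines, and we have not evaluated its constant. Strain, electron-hole exchange, and mismatch of masses or dielectric constants lie outside Eq. (1).

## Summary and conclusions

We have determined in what sense the optical anisotropy of a quantum wire is insensitive to excitons. At resolution $\Lambda$, the Coulomb correction is at most of order $({\rm Ry}/\Lambda)^{1/2}$ on the scale of the interface contribution, for any shape and barrier height. It vanishes exactly in the zeroth and first moments, though not in general in the second.

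The first moment depends only on the interface profile, the bulk bands and the offsets. It gives an exact counterpart, with excitons included, of the numerical relation between anisotropy and valence band offset found in Refs. [3,4]. It also provides a benchmark for multiband exciton calculations in arbitrary geometries.

## Appendix A: Locality of the anisotropic response

We prove Eq. (7) in the units and parameter ranges of Sec. II B. No constant below depends on the geometry or on the size of nonnegative offsets.

Divide space into unit cubes with centers $\mathbf R_j$ and indicator functions $\chi_j$. Define

$$
D_j=\chi_j(\mathbf r_e)D,\qquad \phi_j(\mathbf r)=\eta|\mathbf r-\mathbf R_j|,\qquad \Phi_j=\phi_j(\mathbf r_e)+\phi_j(\mathbf r_h).
$$

Let $\mathcal R=(H-\zeta)^{-1}$, and let $\mathcal H^{s}$ denote the Sobolev spaces of the pair coordinates. By Hardy's inequality, $1/r_{eh}$ is bounded from $\mathcal H^1$ to $L^2$, and hence from $L^2$ to $\mathcal H^{-1}$. The domain of $H$ is $\mathcal H^2$ and $D_j\in\mathcal H^{-2}$, so $\psi_j=\mathcal RD_j$ is well defined in $L^2$.

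### 1. Weighted resolvent

We use the method of Combes and Thomas [18]. Let $H_r$ have the unshifted values of $g$ and $T$, and include the offsets only if they are nonnegative. Complex offsets are collected in a potential $V$ with $\|V\|\le\frac14$.

Since $\frac34k_e^2-g/r_{eh}\ge-\frac23$, the operator $B=H_r+1$ satisfies

$$
B\ge\tfrac14k_e^2+T+\tfrac13 .
$$

Thus $B^{-1}$ maps $\mathcal H^{-1}$ to $\mathcal H^1$ with a uniform bound. Also, $\mathcal R_1=(H_r+V-\zeta)^{-1}$ has $L^2$ norm at most 4, because $H_r\ge-\frac12$. With $Z=\zeta+1-V$,

$$
\mathcal R_1=B^{-1}+B^{-1}ZB^{-1}+B^{-1}Z\mathcal R_1ZB^{-1}.
$$

Its norm from $\mathcal H^{-1}$ to $\mathcal H^1$ is therefore at most $C|\zeta|^2$.

Conjugation by $e^{\Phi_j}$ leaves all potentials unchanged and shifts gradients by $O(\eta)$. Together with the complex shifts of $g$ and $T$, it changes the quadratic form on $\mathcal H^1$ by $O(\eta)$. For small $\eta_0$ the Neumann series converges, and

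$$
\|e^{\Phi_j}\mathcal Re^{-\Phi_j}\|_{\mathcal H^{-1}\to\mathcal H^1}\le C|\zeta|^2 . \tag{A1}
$$

As usual, the weight is first truncated and the truncation then removed.

### 2. The source

Let

$$
\psi_j^0=(h_e+h_h+1)^{-1}D_j=\int_0^\infty ds\,e^{-s}e^{-s(h_e+h_h)}D_j .
$$

As a function of the two positions, $e^{-s(h_e+h_h)}D_j$ is the kernel of the one-particle operator $e^{-sh_h}\chi_je^{-sh_e}$. Its $L^2$ norm is thus a Hilbert-Schmidt norm, and

$$
\begin{aligned}
\|e^{\Phi_j}e^{-s(h_e+h_h)}D_j\|
&\le C\,\|e^{\phi_j}e^{-sh_h}\chi_j\|\;\|\chi_je^{-sh_e}e^{\phi_j}\|_{\rm HS}\\
&\le Cs^{-3/4}e^{(1/4+C\eta^2)s}.
\end{aligned}
$$

For the hole factor we used that the conjugated kinetic form has real part at least $-C\eta^2$. For the electron factor we used the Feynman-Kac formula, which bounds the kernel by the free Gaussian. Nonnegative offsets preserve both bounds, and complex offsets cost at most $e^{s/4}$ in total.

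The integral over $s$ converges, so $\|e^{\Phi_j}\psi_j^0\|\le C$. The identity

$$
\psi_j=\psi_j^0+\mathcal R\,(\zeta+1+g/r_{eh})\,\psi_j^0 ,
$$

together with Eq. (A1) and Hardy's inequality, gives

$$
\|e^{\Phi_j}\psi_j\|\le C_\zeta . \tag{A2}
$$

### 3. Comparison with the bulk

Let $d_j\ge3$ be the distance from $\mathbf R_j$ to the interface. A prime denotes the homogeneous crystal of the material found at $\mathbf R_j$.

Choose a smooth cutoff $\chi$ with uniformly bounded derivatives. It equals 1 when both particles are within $d_j-1$ of $\mathbf R_j$, and 0 when either is farther than $d_j$. Since $H=H'$ on its support,

$$
\psi_j'=\chi\psi_j-\mathcal R'\,[k_e^2+T,\chi]\,\psi_j .
$$

The commutator is a first-order operator, bounded from $L^2$ to $\mathcal H^{-1}$. Both it and $1-\chi$ are supported where $\Phi_j\ge\eta(d_j-1)$. Equation (A2) and the resolvent bound then yield

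$$
\|\psi_j-\psi_j'\|\le C_\zeta e^{-\eta d_j}. \tag{A3}
$$

Equations (A2) and (A3) also hold for $\tilde\psi_j=\mathcal R^\dagger D_j$.

### 4. Summation

The function $W$ is the average over $j$ of

$$
W_j=\sum_i\operatorname{tr}\left[N_\epsilon\langle\tilde\psi_i|\psi_j\rangle\right].
$$

This average exists by periodicity, since the estimates also hold for subsets of cubes. By Eq. (A2), each term is bounded by $C_\zeta e^{-2\eta|\mathbf R_i-\mathbf R_j|}$, so $|W_j|\le C_\zeta$.

For $d_j\ge6$, we compare with the bulk using Eq. (A3) when $|\mathbf R_i-\mathbf R_j|\le d_j/2$, and use the exponential decay for the other terms. Translation invariance and property (i) give $W_j'=0$. Hence, for all $j$,

$$
|W_j|\le C_\zeta e^{-\eta d_j/4}.
$$

The fraction of cubes with $d_j\le\delta$ is at most $2p\ell(\delta+1)$. The average of $e^{-\eta d_j/4}$ is therefore at most $2p\ell(1+4/\eta)$, which proves Eq. (7). Every term is analytic in the complex parameters and the bounds are uniform, so $W$ is analytic as well.

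## Appendix B: Interface coefficients for spherical bands

### 1. Traces

The matrices $N_\epsilon$ are linear combinations of five anticommuting Dirac matrices [19]. They obey $\{N_\epsilon,N_{\epsilon'}\}=2P_2(\boldsymbol\epsilon\cdot\boldsymbol\epsilon')$, and any product of three of them is traceless.

Write $b_\lambda=b+c\lambda$. Brackets denote an average over $s=\pm1$ and over independent variables $\lambda,\lambda_i$ uniform in $[-1,1]$. Then $Y_u(\mathbf k)=\mathsf c_u-\mathsf s_uN_{\hat k}$, where

$$
\begin{aligned}
\mathsf c_u&=e^{-ubk^2}\cosh(uck^2)=\langle e^{-ub_sk^2}\rangle,\\
\mathsf s_u&=e^{-ubk^2}\sinh(uck^2)=uck^2\langle e^{-ub_\lambda k^2}\rangle .
\end{aligned} \tag{B1}
$$

Take $\mathbf k'=\mathbf k+q\mathbf n$, and let $\mathsf c'_u,\mathsf s'_u$ be the same functions of $\mathbf k'$. Set $L=P_2(\hat{\mathbf k}\cdot\mathbf n)$, $L'=P_2(\hat{\mathbf k}'\cdot\mathbf n)$ and $L''=P_2(\hat{\mathbf k}\cdot\hat{\mathbf k}')$. For $\boldsymbol\epsilon=\mathbf n$, the three matrix traces in Eq. (8) are $-4$ times

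$$
\begin{gathered}
L\,\mathsf s_1,\\
L\,\mathsf s_{1-u'}\mathsf c'_{u'}+L'\,\mathsf c_{1-u'}\mathsf s'_{u'},\\
L\,\mathsf s_{u_1+u_3}\mathsf c'_{u_2}+L'(\mathsf c_{u_1}\mathsf c_{u_3}-\mathsf s_{u_1}\mathsf s_{u_3})\,\mathsf s'_{u_2}+2LL''\,\mathsf s_{u_1}\mathsf s'_{u_2}\mathsf s_{u_3}.
\end{gathered} \tag{B2}
$$

The expression in parentheses equals $\langle e^{-(b_su_1+b_{-s}u_3)k^2}\rangle$.

### 2. Wavevector integrals

After exchanging $\mathbf k$ and $\mathbf k'$ where necessary, only two integrals remain:

$$
\begin{Bmatrix}F_1\\F_2\end{Bmatrix}(\alpha,\beta)=\int\frac{dq}{2\pi q^2}\int\frac{d^3k}{(2\pi)^3}\,
e^{-\alpha k^2-\beta k'^2}\,k^2L\begin{Bmatrix}1\\k^2k'^2L''\end{Bmatrix}.
$$

Put $m=\alpha+\beta$. The Gaussian in $\mathbf k$ has center $-\beta q\mathbf n/m$, variance $1/2m$ in each component, and total weight $(4\pi m)^{-3/2}e^{-\alpha\beta q^2/m}$. The polynomial $k^2L$ is harmonic, so its mean equals its value $\beta^2q^2/m^2$ at the center. Integration over $q$ gives

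$$
F_1=\frac{\beta^2}{16\pi^2\sqrt{\alpha\beta}\,(\alpha+\beta)^3}. \tag{B3}
$$

For $F_2$ we use $k^2k'^2L''=k^2k'^2-\frac32q^2k_t^2$, where $k_t$ is the component tangent to the interface. The first term contributes

$$
\partial_\alpha\partial_\beta F_1=F_1\left[-\frac3{4\alpha\beta}-\frac9{2\beta m}+\frac3{2\alpha m}+\frac{12}{m^2}\right].
$$

The Gaussian mean of $k_t^2k^2L$ is $\beta^2q^2/m^3-1/(2m^2)$. The second term therefore contributes $3F_1(\alpha-\beta)/(4\alpha\beta^2)$. The two contributions combine into a square:

$$
F_2=\frac34F_1\left(\frac1\beta-\frac4m\right)^2=\frac{3(\alpha-3\beta)^2}{64\pi^2\sqrt{\alpha\beta}\,(\alpha+\beta)^5}. \tag{B4}
$$

### 3. Coefficients

Inserting Eqs. (B1)–(B4) in Eqs. (8) and (10), we find

$$
\begin{aligned}
Q_{ee}&=4c\int_0^1\!du\,(1-u)\,\big\langle F_1\big(a(1-u)+b_\lambda,\;au\big)\big\rangle,\\[4pt]
Q_{eh}&=8c\int_0^1\!du\int_0^1\!du'\,(1-u')\,\big\langle F_1\big(a(1-u)+b_\lambda(1-u'),\;au+b_su'\big)\big\rangle,\\[4pt]
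Q_{hh}&=4c\int_\triangle\Big\langle(1-u_2)\,F_1\big(a+b_\lambda(1-u_2),\;b_su_2\big)\\
&\qquad\qquad+u_2\,F_1\big(b_\lambda u_2,\;a+b_su_1+b_{-s}u_3\big)\\
&\qquad\qquad+2c^2u_1u_2u_3\,F_2\big(a+b_{\lambda_1}u_1+b_{\lambda_3}u_3,\;b_{\lambda_2}u_2\big)\Big\rangle .
\end{aligned} \tag{B5}
$$

In every term $\alpha+\beta\ge a$, so the only singularities are integrable inverse square roots. Since $F_1>0$ and $F_2\ge0$, all three coefficients are positive for $0<c<b$.

For weak mixing the result is elementary. Let $\mu=a/(a+b)$, $\nu=1-\mu$ and $f(x)=x^{3/2}(1-x)^{-1/2}$. Then

$$
Q=\frac{c}{4\pi^2(a+b)^2}\left(f_{ee}v_e^2+f_{eh}v_ev_h+f_{hh}v_h^2\right)+O(c^3), \tag{B6}
$$

where

$$
\begin{aligned}
f_{ee}&=\int_0^1(1-u)f(\mu u)\,du,\\
f_{eh}&=2\int_0^1\!\!\int_0^1(1-u')f(\mu u+\nu u')\,du\,du',\\
f_{hh}&=\int_0^1(1-u)\left[(1-u)f(\nu u)+uf(1-\nu u)\right]du .
\end{aligned}
$$

The GaAs parameters of Ref. [3] give $\mu=0.685$, for which $f_{ee}\approx0.084$, $f_{eh}\approx0.55$ and $f_{hh}\approx0.39$. At this order the first moment weights the valence offset more heavily than the conduction offset. In GaAs $c/b\approx0.75$, so quantitative work requires Eq. (B5).

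## Appendix C: The leading Coulomb correction

By Eq. (13), $S_z-S_z^0=S_z^{(2,1)}+O(t^2)$. At $c=0$ the Hamiltonian is scalar and the anisotropy vanishes. Cauchy's estimate in $c$, applied as in Sec. II B, gives

$$
S_z^{(2,1)}=c\,U(t)+O(c^2t^{3/2}),
$$

uniformly for small $t$. To prove Result 3, it suffices to bound $U(t)$ below by a positive multiple of $t^{3/2}$.

The Dyson series for $U$ contains two confinement vertices, whose minus signs cancel, and one vertex $+g/r_{eh}$. Differentiating a hole propagator of duration $s$ with respect to $c$, and taking the trace with $N_z$, inserts the factor

$$
-4s\,k_h^2P_2(\hat{\mathbf k}_h\cdot\hat{\mathbf z}).
$$

All propagators are now scalar Gaussians. Rescaling the times and wavevectors gives

$$
U(t)=t\sum_{\mathbf G}|\theta_{\mathbf G}|^2\tilde K(\sqrt t\,\mathbf G). \tag{C1}
$$

To find the sign of $\tilde K(\mathbf q)$, write

$$
\frac1{r_{eh}}=4\pi\int_0^\infty d\xi\int\frac{d^3l}{(2\pi)^3}\,e^{-\xi l^2}e^{i\mathbf l\cdot(\mathbf r_e-\mathbf r_h)} .
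$$

At fixed times and fixed $\xi$, the weight is a positive Gaussian in $\mathbf k$ and $\mathbf l$, with the same covariance for each Cartesian component. The hole wavevector is therefore distributed isotropically about a point $\tau\mathbf q$, where $\tau$ is real and depends on the times and on $\xi$. Since $k_h^2P_2$ is harmonic and $\mathbf q\perp\hat{\mathbf z}$, the inserted factor has mean

$$
2s\,\tau^2q^2\ge0 .
$$

For $\xi\to\infty$, $\tau$ tends to its nonzero value in the absence of the Coulomb vertex. Thus $\tilde K$ is an integral of continuous nonnegative functions and is strictly positive for $\mathbf q\ne0$. It has a positive lower bound on every annulus $\delta\le q\le1/\delta$.

It remains to bound the weight of such an annulus in Eq. (C1). Equation (16) implies $\Gamma(\mathbf r)\le Cr$. Averaging this over a disk of radius $r$ gives

$$
\sum_{\mathbf G}|\theta_{\mathbf G}|^2\min(1,r^2G^2)\le Cr . \tag{C2}
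$$

Choose $\mathbf r_0$ of length $\sqrt t$, in a direction for which $\oint|\mathbf n\cdot\hat{\mathbf r}_0|\,dl>0$. By Eq. (16), $\Gamma(\mathbf r_0)$ is at least a positive multiple of $\sqrt t$ for small $t$. By Eq. (C2) with $r=\sqrt t/\delta$ and with $r=\delta\sqrt t$, the vectors outside the annulus $\delta\le\sqrt t\,G\le1/\delta$ contribute at most $C\delta\sqrt t$ to $\Gamma(\mathbf r_0)$.

For small fixed $\delta$, the sum of $|\theta_{\mathbf G}|^2$ over the annulus is therefore at least a positive multiple of $\sqrt t$. Equation (C1) then gives the required bound on $U(t)$, and Eq. (19) follows.
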